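# A short proof of Rasmussen's genus criterion for L-space homology sphere surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasmussen showed that the genus of a knot in an L-space decides, outside one borderline value, whether a homology sphere obtained from it by integer surgery is an L-space. We prove this without knot Floer homology or surgery formulas. Each half follows from one application of the integer surgery exact sequence. For the second half, the sequence is applied to a cable of the dual knot.

## 1. Introduction

Floer homology has integer coefficients throughout. A rational homology sphere $Z$ is an *L-space* if $\widehat{HF}(Z)$ is free of rank $|H_1(Z)|$. "Homology sphere" means integer homology sphere.

**Theorem 1** (Rasmussen [R, Theorem 1]). *Let $K$ be a knot in an L-space $Z$, and put $p=|H_1(Z)|$. Suppose that an integer surgery on $K$ yields a homology sphere $Y$.*

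1. *If $g(K)<(p+1)/2$, then $Y$ is an L-space.*
2. *If $g(K)>(p+1)/2$, then $Y$ is not an L-space.*

Here $g(K)$ is the least genus of an orientable surface in the exterior of $K$ bounded by an essential curve on the boundary torus. Equivalently, it is the Seifert genus of the dual knot in $Y$.

### Previous proofs

Rasmussen's proof uses the mapping cone formula for rationally null-homologous knots [OS6], the staircase lemmas of [OS5], a case analysis of the cone, an argument in $CFK^\infty$, and Ni's theorem that knot Floer homology detects the genus [N1]. Hedden [H2] independently proved a related result using Whitehead doubles.

The shortest other routes I know work with the dual knot.

- **Surgery formulas.** Part 1 follows from the large surgery formula [OS4] in its sharp range $p\ge 2g-1$. Part 2 follows from the rank formula [OS6, Proposition 9.6], the structure theorem of [OS5], and genus detection. Bordered Floer homology gives more general descriptions of L-space slopes [RR, HRW].
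- **The zero-surgery.** For knots in $S^3$, the bound $p\ge 2g-1$ is due to Kronheimer, Mrowka, Ozsváth and Szabó [KMOS, Corollary 8.5]; compare [OS2, Theorem 7.2]. It relies on Gabai's theorem [Ga] that a minimal Seifert surface caps off to a norm-minimizing surface in the zero-surgery. Gabai's theorem does not extend to all homology spheres. It does extend to L-spaces, as does the bound, but the known extension uses knot Floer homology (see [N3, §1] and [Ta]).

For general $Y$, each of these routes needs a Floer theory for knots or their exteriors, together with a theorem relating it to Dehn fillings.

### What is new

The proof below uses only the Floer groups of closed three-manifolds. It involves no knot complex, mapping cone, large surgery formula or $d$-invariant, and it does not use [Ga]. Of the maps in the surgery sequence, it needs only that they commute with $U$.

There are two steps. Proposition 2 proves the criterion with the genus replaced by the Thurston norm of the zero-surgery. Its part (b) is essentially the argument of [OS2, §7], and I claim no novelty for it. The new step is to recover the genus by passing to a cable, where that norm can be computed by hand (Lemma 3).

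The second step has two precedents. Lidman, Pinzón-Caicedo and Zentner [LPZ] used a cable to make a zero-surgery irreducible, and Hedden [H1] used the reducible surgery on a cable to produce L-spaces.

## 2. The results we quote

For a compact oriented three-manifold $N$ and $\phi\in H^1(N;\mathbb Z)$, the *Thurston norm* $\|\phi\|$ is the least value of
$$\chi_-(S)=\sum_{\text{components }S_i}\max(0,-\chi(S_i))$$
over properly embedded surfaces $S$ dual to $\phi$. The norm is homogeneous, and fibres of a fibration over the circle realize it [Th].

Let $J$ be a knot in a homology sphere $Y$. We use the following notation.

- $Y_r(J)$ is the result of $r$-surgery on $J$.
- $x(J)$ is the norm of a generator of $H^1(Y_0(J))\cong\mathbb Z$. It is an even integer $\ge 0$.
- $A_j=HF^+(Y_0(J),\mathfrak t_j)$, where $c_1(\mathfrak t_j)$ is $2j$ times a fixed generator of $H^2(Y_0(J))$.
- $\mathcal T=\mathbb Z[U,U^{-1}]/U\mathbb Z[U]$.

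We use four standard facts about Floer homology.

**(F1) Formal properties** [OS1, §§2, 5, 6]. A rational homology sphere is an L-space if and only if $HF^+\cong\mathcal T$ in every $\mathrm{Spin}^c$ structure. Whether it is an L-space is unchanged by reversing orientation or by connected sum with a lens space. For $j\neq0$, the group $A_j$ is finitely generated, and hence is annihilated by a power of $U$.

**(F2) Adding slopes** [OS5, Proposition 2.1]. Let $\alpha,\beta$ be curves meeting once on the boundary of a knot exterior $M$. If the fillings $M(\alpha)$ and $M(\beta)$ are L-spaces and
$$|H_1(M(\alpha+\beta))|=|H_1(M(\alpha))|+|H_1(M(\beta))|,$$
then $M(\alpha+\beta)$ is an L-space.

In particular, suppose that $Y$ and $Y_n(J)$ are L-spaces for an integer $n\ge1$. Induction with the pairs of slopes $(\infty,m)$ shows that $Y_m(J)$ is an L-space for all integers $m\ge n$. The pair $(n,n+1)$ then shows that $Y_{n+1/2}(J)$ is an L-space.

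**(F3) The integer surgery sequence** [OS1, Theorem 9.19]. For each $n\geq1$ and each residue $i$ modulo $n$, there is a $\mathrm{Spin}^c$ structure $\mathfrak s$ on $Y_n(J)$ and an exact sequence of $\mathbb Z[U]$-modules
$$\cdots\to HF^+(Y)\to\bigoplus_{j\equiv i\ (\mathrm{mod}\ n)}A_j\to HF^+(Y_n(J),\mathfrak s)\to HF^+(Y)\to\cdots$$

**(F4) Floer homology detects the norm of a closed manifold.** We have $A_j=0$ if $2|j|>x(J)$, and $A_j\ne0$ if $2|j|=x(J)>0$.

The vanishing in (F4) is the adjunction inequality [OS1, §7]. The non-vanishing is [OS3, Theorem 1.1], in the untwisted form given in [HN, Theorem 2.2] and [N2, Theorem 2.3]. This is the one deep input. It, or a version of it for knots or monopoles, is also used in every proof of part 2 mentioned above.

## 3. The criterion in terms of the zero-surgery

**Proposition 2.** *Let $J$ be a knot in a homology sphere $Y$. Suppose that $Y_n(J)$ is an L-space for some integer $n\ge1$.*

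*(a) If $x(J)\le n-2$, then $Y$ is an L-space.*

*(b) If $x(J)\ge n$, then $Y$ is not an L-space.*

*Proof.* Write $x(J)=2k$. By (F4), $A_j=0$ unless $-k\le j\le k$.

(a) Since $2k+1<n$, the integers $-k,\dots,k$ miss some residue modulo $n$. For that residue the direct sum in (F3) vanishes. Hence $HF^+(Y)\cong HF^+(Y_n(J),\mathfrak s)\cong\mathcal T$, and $Y$ is an L-space.

(b) Suppose that $Y$ is an L-space. Since $2k\ge n\ge 1$, so is $Y_{2k}(J)$, by (F2). Apply (F3) to the slope $2k$ and the residue of $k$. This gives an exact sequence
$$\mathcal T\longrightarrow A_k\oplus A_{-k}\longrightarrow\mathcal T .$$
Some power of $U$ annihilates the middle term, while $U$ is surjective on $\mathcal T$. So the first map is zero and the second is injective.

Both $A_k$ and $A_{-k}$ are nonzero by (F4). Thus $\mathcal T$ contains two nonzero submodules with zero intersection. This is impossible: every nonzero submodule of $\mathcal T$ meets $\ker U\cong\mathbb Z$ nontrivially, and any two nonzero subgroups of $\mathbb Z$ meet nontrivially. ∎

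## 4. Cables

This section uses no Floer homology. Let $\mu,\lambda$ be the meridian and Seifert longitude of $J$. For coprime integers $a\ge2$ and $b\ge1$, the *$(a,b)$-cable* of $J$ is the curve $a\lambda+b\mu$, pushed into the interior of a tubular neighbourhood $V$ of $J$.

**Lemma 3.** *Let $J$ be a knot of genus $g\geq1$ in a homology sphere $Y$, and let $C$ be its $(a,b)$-cable. Then $Y_{ab}(C)$ is the connected sum of $Y_{b/a}(J)$ and a lens space, and*
$$x(C)=a(2g-1)+(ab-b-1).$$

*Proof.* The first assertion is the classical reducible surgery on a cable [Go, Lemma 7.2 and Corollary 7.3]. It is a computation inside $V$, so it holds in any $Y$.

Write $Y_0(C)=M\cup_T P$, where $M$ is the exterior of $J$, $T=\partial V$, and $P$ is the result of the zero-surgery on $C$ inside $V$. Linking number with $C$ defines a generator $\phi$ of $H^1(Y_0(C))$. It satisfies $\phi(\mu)=a$ and $\phi(\lambda)=0$.

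*The piece $M$.* Since $g\ge1$, the torus $T$ is incompressible in $M$, and a generator of $H^1(M)$ has norm $2g-1$. (A dual surface can be turned into a Seifert surface without increasing $\chi_-$: cap off inessential boundary circles, join adjacent oppositely oriented longitudes by annuli, and discard closed components.) Hence
$$\|\phi|_M\|=a(2g-1).$$

*The piece $P$.* The solid torus $V$ is Seifert fibred, with $C$ as a regular fibre and $J$ as a fibre of order $a$. On the boundary of a neighbourhood of $C$ the fibres have slope $ab$, so they meet the slope $0$ exactly $ab$ times. Therefore $P$ is Seifert fibred over a disc with two cone points, of orders $a$ and $ab$. In particular, $T$ is incompressible in $P$.

The class $\phi$ takes the value $ab\neq 0$ on the regular fibre $a\lambda+b\mu$. So $\phi|_P$ is dual to a horizontal surface, which covers the base orbifold with degree $ab$. A horizontal surface is a union of fibres of a fibration over the circle, so it realizes the norm:
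$$\|\phi|_P\|=ab\Bigl(1-\frac1a-\frac1{ab}\Bigr)=ab-b-1.$$

*Adding the pieces.* Among norm-minimizing surfaces dual to $\phi$ and transverse to $T$, choose $S$ meeting $T$ in the fewest circles. Every circle is essential in $T$. Otherwise, surgery along an innermost disc of $T$ would remove one without increasing $\chi_-$. Since $T$ is incompressible on both sides, no component of $S\cap M$ or $S\cap P$ is a disc. Thus
$$x(C)=\chi_-(S\cap M)+\chi_-(S\cap P)\ \ge\ a(2g-1)+(ab-b-1).$$

Theorem 1 needs only this inequality. For equality, cap off the usual Seifert surface of $C$, which consists of $a$ parallel genus $g$ Seifert surfaces of $J$ joined by $b(a-1)$ bands. ∎

## 5. Proof of Theorem 1

Let $J\subset Y$ be the core of the surgery solid torus. Its genus is $g=g(K)$. The meridians of $J$ and $K$ meet once, so $Z=Y_{\pm p}(J)$. After reversing orientations if necessary, we may assume that $Z=Y_p(J)$.

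If $g=0$, we are in case 1. Then $Z$ is the connected sum of $Y$ and a lens space (or $S^3$), so $Y$ is an L-space by (F1). From now on let $g\ge1$.

**Part 1.** Here $2g\le p$. Capping off a minimal Seifert surface gives $x(J)\le 2g-2\le p-2$. By Proposition 2(a), $Y$ is an L-space.

**Part 2.** Here $2g-1\ge p+1$. Suppose that $Y$ is an L-space. By (F2), so is $Y_{p+1/2}(J)$. Let $C$ be the $(2,2p+1)$-cable of $J$. By Lemma 3 and (F1), $Y_{4p+2}(C)$ is an L-space, and
$$x(C)=2(2g-1)+2p\ \ge\ 4p+2 .$$
Proposition 2(b), applied to $C$ with $n=4p+2$, says that $Y$ is not an L-space. This is a contradiction. ∎

## 6. Two complements

The same argument covers non-integral surgeries, which are usually treated with the rational surgery formula of [OS6].

**Corollary 4.** *Let $J$ be a knot of genus $g$ in a homology sphere $Y$. Suppose that $Y_r(J)$ is an L-space for some positive $r\in\mathbb Q\setminus\mathbb Z$. Then $Y$ is an L-space if and only if $r>2g-1$.*

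*Proof.* The case $g=0$ is as before. For $g\geq 1$, write $r=b/a$ in lowest terms and let $C$ be the $(a,b)$-cable of $J$. By Lemma 3, $Y_{ab}(C)$ is an L-space and
$$x(C)=ab-1-\bigl(b-a(2g-1)\bigr).$$
This is at most $ab-2$ if $r>2g-1$, and at least $ab$ if $r<2g-1$. Apply Proposition 2 to $C$ with $n=ab$. ∎

Theorem 1 makes no assertion when $g(K)=(p+1)/2$, and both outcomes occur there. On the right-handed trefoil in $S^3$, the $+1$-surgery is the Poincaré sphere, which is an L-space. The $-1$-surgery is $\Sigma(2,3,7)$ up to orientation, which is not. Rasmussen describes this borderline case in terms of knot Floer homology in a separate result [R, §4], which is not reproved here.
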